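# Efficient Interactive Coding with Small Memory Requires Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known space-efficient methods for protecting a two-party protocol against adversarial noise are all randomized. We show that they cannot be derandomized. There are protocols with $d$ rounds and $O(\log d)$ space for which a deterministic simulation that tolerates an $\varepsilon$-fraction of corruptions needs $\Omega_\varepsilon(d)$ bits of memory, under either of two conditions:

1. it has constant rate and makes polynomially many oracle calls to the protocol; or
2. it has a fixed speaking order and rate at least a constant greater than $1/2$, with no limit on computation.

With private randomness, $O_\varepsilon(\log^2 d)$ bits are known to suffice. Under the first condition, allowing any polynomial length saves at most a logarithmic factor, and a randomized simulation with $M=o(\varepsilon d)$ bits of memory fails with probability at least $2^{-O(M+\log d)}$. Some such condition is needed: every protocol with $s$ states has a deterministic robust simulation with $\mathrm{polylog}(s)$ memory and length $s^{O(\log d)}$.

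## 1 Introduction

This paper concerns the role of randomness in *interactive coding*. Alice and Bob want to run a protocol $\Pi$, which has $d$ rounds and is described by a DAG with $s$ states (see Section 3). An adaptive adversary may corrupt an $\varepsilon$-fraction of the bits they exchange. A *coding scheme* turns $\Pi$ into a protocol $\Pi'$ from which both parties learn the outcome of $\Pi$ in spite of the adversary.

For a given $\varepsilon$, one asks three things of a scheme:

- **High rate.** The ratio $d/|\Pi'|$ should be constant, and ideally close to $1$.
- **Efficiency.** The parties should run in polynomial time, given oracle access to $\Pi$.
- **Small memory.** Running $\Pi$ takes $\log s$ bits of space, and $\Pi'$ should not take much more.

Efremenko, Haeupler, Kalai, Kol, Resch and Saxena [EHKKRS23] achieved all three, with memory $O(\log s\log d)$. Fathollahi, Haeupler, Resch and Wootters [FHRW24] kept this memory bound and raised the rate to that of Haeupler's scheme [H14].

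**Small space and randomness.** These schemes compare random hashes of the history, and they fail with positive probability. Schulman's deterministic scheme [Sch96] never fails, but it stores the whole history.

Neither high rate nor efficiency appears to need randomness. Cohen and Samocha [CS20] gave a deterministic scheme with rate tending to $1$. The tree codes behind Schulman's scheme now have explicit constructions [DO26, Wan26], including one with fast decoding [Wan26]. This leaves the question of whether small memory needs randomness. Table 1 summarizes the situation.

| Reference | Randomized | Rate | Memory |
|---|---|---|---|
| [Sch96] | no | $\Omega(1)$ | whole history |
| [CS20] | no | $1-O(\sqrt{\varepsilon\log(1/\varepsilon)})$ | whole history |
| [H14] | yes | $1-O(\sqrt{\varepsilon\log\log(1/\varepsilon)})$ | whole history |
| [EHKKRS23] | yes | $1-O(\sqrt[3]{\varepsilon\log(1/\varepsilon)})$ | $O_\varepsilon(\log^2 d)$ |
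| [FHRW24] | yes | $1-O(\sqrt{\varepsilon\log\log(1/\varepsilon)})$ | $O_\varepsilon(\log^2 d)$ |
| Corollary 2 (efficient schemes) | no | $\Omega(1)$ | $\Omega(\varepsilon d)$ is necessary |
| Theorem 3 (any running time) | no | $1/2+\Omega(1)$ | $\Omega_\varepsilon(d)$ is necessary |
| Theorem 4 | no | $d^{-O(\log d)}$ | $\mathrm{polylog}(d)$ |

*Table 1: Interactive coding against an adaptive adversary when $s=\mathrm{poly}(d)$.*

**Our results.** Without randomness, small memory is incompatible with *each* of the other two requirements. Both lower bounds use an alternating pointer-chasing protocol $\mathrm{PC}_{k,m}$, defined in Section 4.1 for $k\ge2$. It has $d=2km$ rounds and uses space $O(m+\log d)$.

The first theorem limits Bob's memory and his oracle calls. It places no restriction on Alice or on the speaking order.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds. Let $\Pi'$ be a simulation of $\mathrm{PC}_{k,m}$, possibly using private randomness, with $N=\rho d$ rounds for some $\rho\ge1$. Suppose that Bob has $M\ge m$ bits of memory and makes at most $q\geq 1$ oracle calls per round, where $qN\le 2^{m/2}$. Then there are an input and an adversary making at most*
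$$C\rho M\log(2\rho)$$
*corruptions for which Alice's output is wrong with probability at least $2^{-C\rho M}$.*

Thus an efficient deterministic scheme with constant rate and memory $M$ is broken by $O(M)$ corruptions, however long the protocol is.

**Corollary 2.** *Fix a sufficiently small $\varepsilon>0$. Consider a coding scheme of polynomial length that makes polynomially many oracle calls and tolerates an $\varepsilon$-fraction of corruptions. On some family of protocols with $s=\mathrm{poly}(d)$:*

*(a) If the scheme is deterministic, it needs memory $\Omega(\varepsilon d/\log d)$.*

*(b) If it is deterministic and has constant rate, it needs memory $\Omega(\varepsilon d)$. This is tight.*

*(c) If it has constant rate and failure probability $\delta\le d^{-\omega(1)}$, it needs memory $\Omega(\min\{\varepsilon d,\log(1/\delta)\})$.*

Together with [EHKKRS23, FHRW24], parts (a) and (b) separate polylogarithmic randomized memory from nearly linear deterministic memory. Part (c) shows that the exponentially small failure probability of [H14] cannot be kept in small space.

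In the high-rate regime of [FHRW24], we need no assumption on computation.

**Theorem 3.** *For all $\varepsilon,\gamma\in(0,1]$ there is $\kappa>0$ such that the following holds whenever $\kappa^{-1}\log d\le m\le\kappa d$. Let $\Pi'$ be a deterministic simulation of $\mathrm{PC}_{k,m}$ with a fixed speaking order that tolerates an $\varepsilon$-fraction of corruptions. If each party has at most $\kappa d$ bits of memory, then $|\Pi'|\ge(2-\gamma)d$.*

If both rate and efficiency are given up, randomness is no longer needed.

**Theorem 4.** *Every protocol with $s$ states and $d\ge2$ rounds has a deterministic alternating simulation that tolerates a $1/10$ fraction of corruptions and uses $\mathrm{polylog}(s)$ space. Its length and running time are $s^{O(\log d)}$.*

**Remark 1 (Scope).** Theorem 1 is about oracle access to $\Pi$, which is the model of [FHRW24]. It applies up to running time $s^{\Omega(1)}$. Theorem 3 allows each message to depend arbitrarily on the sender's entire input. Neither theorem assumes that $\Pi'$ works by rewinding.

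**Related work.** Interactive coding in small space is studied in [CLPS20], for oblivious noise, and in [EHKKRS23, FHRW24]. The last paper gives an informal argument that rewinding schemes need $\Omega(\log d)$ checkpoints. We know of no earlier memory separation between deterministic and randomized interactive coding.

The closest lower bound we know is due to Gupta, Guruswami and Singhal [GGS24]. They show that a one-way code needs length $\Omega(n^2/M)$ if a streaming decoder with space $M$ must print the whole $n$-bit message. That bound also holds for randomized decoders. Our problem is interactive, has a short output, and is easy with randomness.

Our proofs borrow several ideas. Conditioning on memory contents at block boundaries is standard in time-space tradeoffs [BC82]. Lemma 5 is in the spirit of prediction arguments for memory-bound functions [DNW05]. Lemma 11 is the density-restoring partition of [GPW17], which was applied to pointer chasing in [MYZ24]. The entropy estimates in Lemma 10 follow the method used for secret sharing in [BDDGV94, Csi97].

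Theorem 4 combines the arithmetization of repeated squaring [Sha92, TV07, GKR08] with Forney's soft decoding [For66]. Passing confidences up a recursion is an idea we take from Gupta and Zhang [GZ23], whose streaming decoder is randomized.

## 2 Technical Overview

In $\mathrm{PC}_{k,m}$, the parties follow a path of $k$ pointers through two large tables. Changing one cell on the path can change the outcome.

### 2.1 Steering Bob Around a Cell

Fix a noiseless run of $\Pi'$, and then change one cell $e$ of Bob's table that lies on the path. The adversary wants Alice to see the original run anyway.

Suppose that Bob queries $e$ during an interval $I$, which he enters in configuration $b$ and leaves in configuration $b'$. Some other sequence of received bits may take him from $b$ to $b'$ without querying $e$. The adversary can then feed him those bits while showing Alice the original ones. After $I$, neither party's memory holds any trace of the attack.

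If no such sequence exists, we call $e$ *essential* for $I$. The essential cells are determined by the $2M$ bits of $(b,b')$, so they include only an $O(M/d)$ fraction of a random path. We cover each query to $e$ by the smallest dyadic interval for which $e$ is not essential. For a random $e$, each scale then costs an $O(M/d)$ fraction of the rounds, and only $O(\log(2\rho))$ scales matter.

### 2.2 Challenges in Removing the Time Bound, and How We Overcome Them

**Challenge 1: A message may depend on every cell.** Queries no longer tell us anything, so we cut $\Pi'$ into $B=O(1/\varepsilon)$ blocks and fix the configurations at their boundaries. This costs only $O(BM)$ bits of information, and each block becomes a separate protocol. The adversary can overwrite any one block, so the transcripts of the other blocks must certify the outcome.

**Challenge 2: Surviving the loss of one block looks cheap.** For an ordinary code, one parity block would suffice. However, a party can say very little about a random cell of a huge table without knowing its address. We deduce that every set of blocks nearly determines some of the pointers and leaves the others nearly uniform, *jointly*. A parity of two unknown pointers is therefore impossible. The block transcripts are approximately the shares of a secret sharing scheme with $k$ secrets.

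**Challenge 3: The access structures are arbitrary.** Each pointer has its own family of sets of blocks that determine it, and we have no control over these families. We reveal the blocks in random order and charge a block for each pointer that it would unlock at some moment. A combinatorial lemma shows that a pointer which survives the loss of any one block is charged at least twice on average.

### 2.3 Overview of the Proof Structure

Section 3 gives the model. Section 4 presents the hard protocol and the simulation used for Theorem 4. Section 5 proves all the theorems, assuming the main technical lemma (Lemma 8). That lemma handles Challenges 1 and 2, and it is proved in Section 6.

### 2.4 Open Problems and Future Directions

Our results do not cover deterministic schemes with unbounded computation and constant rate at most $1/2$. We expect that these also need linear memory. We do not know whether the factor $\log(2\rho)$ in Theorem 1 is necessary. Finally, the running time needed for deterministic small-space simulation lies between $s^{\Omega(1)}$ and $s^{O(\log d)}$, and it would be good to close this gap.

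## 3 Definitions and Preliminaries

### 3.1 The original protocol $\Pi$

We use the model of [FHRW24]. A protocol is a public rooted DAG with $s$ states and depth $d$. Each non-terminal state belongs to one party and has two outgoing edges, labeled $0$ and $1$. A party's input is a **transition function** that assigns a bit to each of its states.

Starting from the root, the owner of the current state sends the assigned bit, and both parties follow that edge. The **outcome** is the terminal state reached. An **oracle call**, or **query**, evaluates the caller's own transition function at one state.

### 3.2 The adversary

In each round of $\Pi'$, each party either sends a bit or listens. If exactly one party sends, the other hears that bit unless the adversary flips it, which counts as one **corruption**. If both listen, the adversary chooses what they hear at no cost [GHS14]. In a **noiseless** run there are no corruptions, and two listeners both hear $0$.

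The adversary knows the inputs and sees the communication, but it does not see the parties' coins. The **speaking order is fixed** if each round has exactly one sender, determined by the round number.

### 3.3 The robust protocol $\Pi'$

We write $N=|\Pi'|$ for the number of rounds. Rates of coding schemes are taken to be at most $1$. At the end of $\Pi'$, each party outputs a guess for the outcome.

A party has **memory $M$** if, between rounds, it is in one of at most $2^M$ **configurations**, starting from a fixed one. Its behavior in a round may depend on its configuration, its input, the round number and fresh private coins. Our lower bounds do not charge for scratch space within a round. Theorem 4 counts all space.

### 3.4 Other Notation

Logarithms are base $2$, and $D(\cdot\|\cdot)$ denotes KL divergence. We use the following standard facts.

- **(F1)** $\mathbb E_P f\le D(P\|P')+\log\mathbb E_{P'}2^f$.
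- **(F2)** $I(x;y)$ is at most the divergence of the law of $(x,y)$ from any product distribution.
- **(F3)** $H(W)\le H(W\mid x)+H(W\mid y)+I(x;y)$.
- **(F4)** Let $U$ be a uniform distribution, and let $U_E$ be uniform on a subset of density at least $2^{-u}$. Let $f,g$ be functions on this space. For each value of $f$, take the divergence of the conditional law of $g$ under $U_E$ from its conditional law under $U$. The average of this divergence under $U_E$ is at most $u$.

The last fact follows from the chain rule and data processing.

## 4 Protocols

### 4.1 The hard protocol

Let $\Sigma=\{0,1\}^m$, $V=\Sigma^2$ and $\mathcal T=\{0,\dots,k-1\}$. A **cell** is an element of $\mathcal T\times V$, and a **table** maps cells to $\Sigma$. Alice holds a table $x$ and Bob holds a table $y$. Their **path** is
$$v_0=(\mathbf 0,\mathbf 0),\qquad v_{t+1}=\big(x(t,v_t),\,y(t,v_t)\big).$$

In $\mathrm{PC}_{k,m}$, the parties compute each $v_{t+1}$ by alternately sending the bits of its two halves. The outcome is $v_k$. A state records $t$, $v_t$ and the bits of $v_{t+1}$ sent so far. Hence $d=2km$ and $s\le k2^{4m}$. An oracle call reads one bit from one cell.

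### 4.2 A slow deterministic simulation

We now describe the protocol for Theorem 4. By padding, we may assume that $s$ is large. Put
$$r=\lceil\log s\rceil,\qquad \mu=\Big\lceil\frac{\log s}{\log r}\Big\rceil,\qquad \nu=\lceil\log d\rceil,\qquad n=(\nu+1)(\mu+1).$$
Let $\mathbb F$ be the smallest field of characteristic $2$ with $|\mathbb F|\ge 40n\mu r^2$, and fix $\mathbb H\subseteq\mathbb F$ of size $r$. Identify the states with points of $\mathbb H^\mu$, and identify $\mathbb F^\mu$ with an extension field $\mathbb K$ of $\mathbb F$.

Let $G$ be the $0/1$ matrix of the map that sends each state to its successor on the given inputs, and fixes terminal states and unused points. Write $G=G_A+G_B$, where $G_A$ consists of the rows of Alice's states. A tilde denotes the extension to a polynomial of degree less than $r$ in each variable. Let $W_i$ be the extension of $G^{2^i}$. Then
$$W_{i+1}(u,v)=\sum_{w\in\mathbb H^\mu}W_i(u,w)W_i(w,v),\qquad \text{outcome}=\sum_{v\in\mathbb H^\mu}v\cdot W_\nu(\mathrm{root},v).$$

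Evaluate each of these $\nu+1$ expressions by forming the product and then summing out one variable at a time. This gives polynomials $P_0,\dots,P_n$ over $\mathbb K$ with the following properties:

- Each has at most $3\mu$ variables and total degree at most $4\mu r$.
- $P_0=\tilde G_A+\tilde G_B$, and $P_n$ is the constant equal to the outcome.
- For a point $z$ with coordinates in $\mathbb F$, the value $P_i(z)$ is a public function of the values of $P_{i-1}$ at $r$ or fewer such points. These points depend only on $(i,z)$.

A **guess** is a pair $(\hat v,c)$ with confidence $c\in[0,1]$. Its **loss** against a value $v$ is $(1-c)/2$ if $\hat v=v$, and $(1+c)/2$ otherwise. Given one guess for each coordinate of a code, let $\mathrm{loss}(f)$ be the average loss against the codeword $f$.

For a code of relative distance at least $\delta$, **soft decoding** returns a codeword $f$ with $\mathrm{loss}(f)<\delta/2$, with confidence $1-2\,\mathrm{loss}(f)/\delta$. If there is no such codeword, it returns an arbitrary codeword with confidence $0$.

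> **Algorithm 1: Eval$(i,z)$.** Bob obtains a guess for $P_i(z)$.
>
> *If $i=0$:*
> 1. Alice sends the $|\mathbb F|$-bit Hadamard encoding of $\tilde G_A(z)$.
> 2. Bob gives each received bit confidence $1$ and soft-decodes with $\delta=1/2$.
> 3. He adds $\tilde G_B(z)$ to the decoded value and keeps the confidence.
>
> *If $i\ge1$:*
> 1. Let $\phi$ be a public curve over $\mathbb F$, of degree less than $r$, through the points needed for $P_i(z)$.
> 2. For each $\alpha\in\mathbb F$, run Eval$(i-1,\phi(\alpha))$.
> 3. Bob soft-decodes his guesses in the Reed–Solomon code of degree $4\mu r^2$, with $\delta=1-4\mu r^2/|\mathbb F|$.
> 4. He computes $P_i(z)$ as if the decoded polynomial were $P_{i-1}\circ\phi$, and keeps the confidence.

Only Alice speaks in Algorithm 1. The protocol $\Pi'$ runs Eval for $P_n$ in the odd rounds. In the even rounds it does the same with the roles exchanged.

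## 5 Analysis

### 5.1 Useful Lemmas and Definitions

In Sections 5.1 and 5.2 we assume the hypotheses of Theorem 1. They give $4m\le d\le N\le2^{m/2}$, and hence $M\ge m\ge11$.

For $a=(a_1,\dots,a_k)\in\Sigma^k$, define the tables
$$x^a(t,v)=a_{t+1},\qquad y^*(t,(u,u'))=u'.$$
On this input $v_t=(a_t,\mathbf 0)$ for $t\ge1$, so the outcome is $(a_k,\mathbf 0)$. For $1\le t\le k-1$, let $e=(t,(a_t,\mathbf 0))$. Let $y^e$ be $y^*$ with the value in cell $e$ changed to $\mathbf 1$. The outcome on $(x^a,y^e)$ is $(a_k,\mathbf 1)$.

Choose $a$ uniformly. The **reference run** is the noiseless run of $\Pi'$ on $(x^a,y^*)$. Choose $t$ uniformly and independently of this run, so that $e$ is a random cell.

**Lemma 5 (Little information locates few cells).** *Let $\Lambda$ be a random set of at most $2^{m/2+1}$ cells, such that $(a,\Lambda)$ is independent of $t$. Then*
$$\Pr[e\in\Lambda]\le \frac{8\,(I(a;\Lambda)+3)}{d}.$$

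*Proof.* Let $X$ count the indices $i\in[k-1]$ with $(i,(a_i,\mathbf 0))\in\Lambda$. If $\Lambda$ is fixed and $a$ is uniform, these events are independent. Their probabilities $p_i$ sum to at most $|\Lambda|2^{-m}$. In that case
$$\mathbb E\,2^{mX/2}\le\prod_i(1+2^{m/2}p_i)\le\exp(2)<8.$$
Apply (F1) to the law of $(a,\Lambda)$ and the product of its marginals. This gives $(m/2)\,\mathbb EX\le I(a;\Lambda)+3$. Finally, $\Pr[e\in\Lambda]=\mathbb EX/(k-1)$ and $m(k-1)\ge d/4$. ∎

**Definition 1 (Drivers and essential cells).** Let $\theta=2^{-2M}$. A **driver** for an interval $I$ of rounds is a randomized procedure that watches Bob's actions during $I$ and chooses the bits he hears. A triple $(I,b,b')$ is **feasible** if some driver takes Bob, holding $y^*$, from configuration $b$ to configuration $b'$ with probability at least $2\theta$.

Fix one such driver for each feasible triple. A cell is **essential** for the triple if, under this driver and conditioned on ending in $b'$, Bob queries the cell with probability greater than $1/2$. An infeasible triple has no essential cells.

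**Lemma 6.**

1. *Each triple has at most $2qN\le2^{m/2+1}$ essential cells.*
2. *If a cell is not essential for a feasible triple $(I,b,b')$, then with probability at least $\theta$ the driver takes Bob from $b$ to $b'$ without a query to that cell.*
3. *For each $I$, the triple formed by $I$ and Bob's configurations at its ends in the reference run is infeasible with probability at most $2^{1-M}$.*

*Proof.* Bob queries at most $qN$ cells, which gives item 1. Item 2 follows from the definition. For item 3, condition on $a$ and on everything before $I$. Alice and the noiseless channel then form a driver. So each $b'$ that makes the triple infeasible has probability less than $2\theta$, and there are at most $2^M$ of them. ∎

Put $h=\lceil\log(2\rho)\rceil$, $\ell_0=240hM$ and $\ell_i=2^i\ell_0$. For the rest of this subsection assume $\ell_0\le d/4$. Since $2\rho\le2^h<4\rho$, we have $\ell_h\le N$.

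For $0\le i\le h$, cut the rounds into consecutive **level-$i$ intervals** of length $\ell_i$, where the last one may be shorter. These intervals form a binary forest. There are at most $2N/\ell_i$ of them at level $i$, and at most $N$ in total.

**Definition 2 (Plans).** A **plan for $e$** is a set of at most $320\rho$ feasible triples, for none of which $e$ is essential. Their intervals must be disjoint, belong to the forest, and have total length at most $2^{18}\rho hM$.

The reference run **follows** the plan if Bob has the listed configurations at the ends of these intervals, he does not query $e$ outside them, and Alice outputs $(a_k,\mathbf 0)$.

**Lemma 7 (Some plan is often followed).** *Suppose that Alice is correct in the reference run with probability at least $9/10$. Then there are fixed $a$ and $t$, and a plan for $e$, such that the reference run on this $a$ follows the plan with probability at least $2^{-1-960\rho M}$.*

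*Proof.* Call a level-$0$ interval *bad* if Bob queries $e$ during it in the reference run. Call an interval of higher level *bad* if $e$ is essential for its triple in that run. Let $\beta_i$ be the number of bad intervals at level $i$.

The set of cells queried in a level-$0$ interval is determined by Bob's starting configuration, at most $\ell_0$ received bits, and his fresh coins. Its mutual information with $a$ is therefore at most $M+\ell_0$. By Lemma 5, the interval is bad with probability at most $16\ell_0/d$.

At higher levels, the essential cells are determined by two configurations. So the probability of being bad is at most $8(2M+3)/d\le24M/d$. Hence
$$\mathbb E\beta_0\le32\rho,\qquad \mathbb E\beta_i\le 48\rho M/\ell_i\quad(i\ge1).$$
In particular,
$$\mathbb E\beta_h\le \frac{24M}{\ell_0}\le\frac1{10},\qquad \mathbb E\sum_{i<h}2\ell_i\beta_i\le64\rho\ell_0+96\rho hM\le2^{14}\rho hM.$$

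Each of the following five conditions fails with probability at most $1/10$:

- Alice is correct.
- $\beta_h=0$.
- $\beta_0\le320\rho$.
- $\sum_{i<h}2\ell_i\beta_i\le2^{18}\rho hM$.
- The triple of every interval in the forest is feasible.

The middle three use Markov's inequality. The last uses Lemma 6(3) and $N2^{1-M}\le2^{1-M/2}<1/10$. So all five hold with probability at least $1/2$.

When they hold, take the lowest non-bad ancestor of each bad level-$0$ interval, and keep the maximal ones among these ancestors. They are disjoint, they cover every query to $e$, and there are at most $\beta_0$ of them. Each has a bad child, so their total length is at most $\sum_{i<h}2\ell_i\beta_i$. Their triples form a plan for $e$, and the run follows it.

Fix $a$ and $t$ for which this happens with probability at least $1/2$. There are at most $(1+N2^{2M})^{320\rho}\le2^{960\rho M}$ plans, so one of them has the stated probability. ∎

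### 5.2 Proof of Theorem 1

If Alice errs in the reference run with probability greater than $1/10$, no corruptions are needed. Assume otherwise.

If $\ell_0>d/4$, then $N<960\rho hM$, so for large $C$ the adversary may corrupt every round. On an input $(x^a,y^e)$, it lets Alice talk to a simulated Bob who holds $y^*$. For some $a$, she is then wrong with probability at least $9/10$.

In the remaining case, take $a$, $t$ and the plan from Lemma 7, and give the parties the input $(x^a,y^e)$. Outside the plan's intervals, the adversary leaves the channel noiseless. For each triple $(I,b,b')$ in the plan, it does two things during $I$:

- It starts a private copy of Bob in configuration $b$ with table $y^*$, and connects Alice to this copy.
- It runs the triple's driver on the real Bob.

This costs at most one corruption per round of $I$. The total is at most $2^{18}\rho hM\le2^{19}\rho M\log(2\rho)$.

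Define a reference run using Alice's coins, the real Bob's coins outside the plan's intervals, and the copies' coins inside them. Let $S$ be the event that this run follows the plan.

For each triple, let $S_I$ be the event that the driver would take a Bob holding $y^*$ from $b$ to $b'$ without querying $e$, using the real Bob's coins during $I$. The events $S$ and $S_I$ depend on disjoint sets of coins. By Lemmas 6 and 7, they all hold with probability at least
$$2^{-1-960\rho M}\,\theta^{320\rho}=2^{-1-1600\rho M}.$$

Suppose that they all hold. By induction over the intervals, the real Bob never queries $e$, so he acts as if he held $y^*$. He enters each interval in $b$ and leaves it in $b'$, and between intervals he acts as in the reference run. Inside the intervals, the copies act as Bob does in the reference run. Alice therefore sees exactly the reference run and outputs $(a_k,\mathbf 0)$, while the outcome is $(a_k,\mathbf 1)$. ∎

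*Proof of Corollary 2.* Take $m=\Theta(\log d)$, with a constant large enough that $qN\le2^{m/2}$. Apply Theorem 1 with $M'=\max\{M,m\}$. Either $C\rho M'\log(2\rho)>\varepsilon\rho d$, or the failure probability is at least $2^{-C\rho M'}$. This gives all three lower bounds.

For tightness we use Schulman's theorem [Sch96]. There are constants $C_0,\varepsilon_0>0$ such that every $\ell$-round protocol has a deterministic $C_0\ell$-round simulation, making $\mathrm{poly}(\ell)$ oracle calls, that recovers the transcript despite $\varepsilon_0\ell$ corruptions.

Cut $\Pi$ into pieces of length $\ell=\lceil2C_0\varepsilon d/\varepsilon_0\rceil\le d$ and simulate them in turn. The total length is at most $2C_0d$, so no piece receives more than $\varepsilon_0\ell$ corruptions. Each party stores only the state at the start of the current piece and the bits heard since then. This takes $O(\varepsilon d+\log s)$ bits. ∎

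### 5.3 Secret Sharing and Main Technical Lemma

We turn to Theorem 3. Put
$$B=\lceil2/\varepsilon\rceil,\qquad \kappa=\frac{\gamma}{100B^32^B},\qquad \Delta=2^B(2B+6)\kappa d.$$
We write $\pi_J=(\pi_j)_{j\in J}$ and $Z_A=(Z_t)_{t\in A}$, and we abbreviate $J\cup\{j\}$ to $J+j$.

**Lemma 8 (Main Technical Lemma).** *Let $\Pi'$ be as in Theorem 3, and suppose that $N\le2d$. Then there are jointly distributed random variables $Z\in V^{\mathcal T}$ and $\pi_1,\dots,\pi_B$, and a random monotone map $K:2^{[B]}\to2^{\mathcal T}$, such that $\sum_jH(\pi_j)\le N$ and:*

1. *$K(J)=\mathcal T$ whenever $|J|\ge B-1$.*
2. *$H(Z_{K(J)}\mid\pi_J,K)\le\Delta$ for every $J$.*
3. *$H(Z\mid\pi_J,K)\ge2m\,\mathbb E|\mathcal T\setminus K(J)|-\Delta$ for every $J$.*
4. *$2m\,\mathbb E|K(\emptyset)|\le\Delta$.*

Here $Z$ will be the path, $\pi_j$ the transcript of block $j$, and $K(J)$ the set of pointers determined by the blocks in $J$.

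Let $\Gamma$ be an upward-closed family of subsets of $[B]$, and let $\sigma$ be an ordering of $[B]$. Write $\sigma-j$ for $\sigma$ with $j$ deleted. Call $j$ **critical** for $(\Gamma,\sigma)$ if some prefix $J$ of $\sigma-j$, possibly empty, satisfies $J\notin\Gamma$ and $J+j\in\Gamma$.

**Lemma 9 (Two critical elements on average).** *Suppose that $\emptyset\notin\Gamma$ and that $\Gamma$ contains every set of size $B-1$. For a uniformly random $\sigma$, the expected number of critical elements is at least $2$.*

*Proof.* The *pivot* of an ordering is the last element of its shortest prefix in $\Gamma$. The pivot is always critical. So it suffices to map orderings injectively to pairs $(\sigma',j)$ in which $j$ is critical for $\sigma'$ and is not its pivot.

Let $p$ be the pivot of $\sigma$, and let $j$ be the pivot of $\sigma-p$, which exists by assumption. Then $\sigma=(U,p,U',j,U'')$ for some sequences $U,U',U''$, where
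$$U+p\in\Gamma,\qquad U\cup U'\notin\Gamma,\qquad (U\cup U')+j\in\Gamma.$$

- If $U+j\in\Gamma$, map $\sigma$ to $(\sigma,j)$. The prefix $U$ shows that $j$ is critical, and $j$ comes after the pivot.
- Otherwise, map $\sigma$ to $(\sigma',j)$, where $\sigma'=(U,j,U',p,U'')$. The prefix $U\cup U'$ shows that $j$ is critical. Since $U+j\notin\Gamma$, it comes before the pivot of $\sigma'$.

The position of $j$ relative to the pivot identifies the case. In the second case, $p$ is the pivot of $\sigma'-j$, and exchanging $p$ with $j$ recovers $\sigma$. So the map is injective. ∎

For $t\in\mathcal T$, let $\Gamma_t=\{J:t\in K(J)\}$. This is a random upward-closed family.

**Lemma 10 (A block pays for each pointer it is critical for).** *For the variables of Lemma 8, every ordering $\sigma$ and every $j\in[B]$,*
$$H(\pi_j)\ge2m\,\mathbb E\,\big|\{t: j\text{ is critical for }(\Gamma_t,\sigma)\}\big|-5B\Delta.$$

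*Proof.* Let $A\subseteq\mathcal T$ be a set determined by $K$. If $A\subseteq K(J)$ always holds, property 2 gives
$$H(Z_A\mid\pi_J,K)\le\Delta.\tag{1}$$
If $A$ is always disjoint from $K(J)$, property 2 gives
$$H(Z_{\mathcal T\setminus A}\mid\pi_J,K)\le\Delta+2m\,\mathbb E\big(|\mathcal T\setminus K(J)|-|A|\big).$$
Subtracting this from property 3, we get
$$H(Z_A\mid\pi_J,Z_{\mathcal T\setminus A},K)\ge2m\,\mathbb E|A|-2\Delta.\tag{2}$$

Let $\emptyset=J_0\subset\dots\subset J_{B-1}$ be the prefixes of $\sigma-j$. Let $A_i$ be the set of $t$ for which $i$ is the first index with $t\in K(J_i+j)\setminus K(J_i)$. The sets $A_i$ partition the set counted in the lemma. Put
$$S_i=(Z_{\mathcal T\setminus A_i},K),\qquad g_i=H(\pi_j\mid\pi_{J_i},Z,K).$$
Applying (2) to $J_i$ and (1) to $J_i+j$ gives
$$H(\pi_j\mid\pi_{J_i},S_i)=g_i+I(\pi_j;Z_{A_i}\mid\pi_{J_i},S_i)\ge g_i+2m\,\mathbb E|A_i|-3\Delta.\tag{3}$$

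For $i=0$, the left side of (3) is at most $H(\pi_j)$.

For $i\ge1$, the set $A_i$ is disjoint from $K(J_{i-1})$ by monotonicity. By the minimality of $i$, it is then disjoint from $K(J_{i-1}+j)$ as well. Since $H(Z_{A_i}\mid K)\le 2m\,\mathbb E|A_i|$, inequality (2) gives $I(\pi_j;Z_{A_i}\mid\pi_{J_{i-1}},S_i)\le2\Delta$. Therefore
$$H(\pi_j\mid\pi_{J_i},S_i)\le H(\pi_j\mid\pi_{J_{i-1}},S_i)\le g_{i-1}+2\Delta.$$
Substitute these bounds into (3) and sum over $i$. The terms $g_i$ telescope, and $g_{B-1}\ge0$. ∎

### 5.4 Proof of Theorem 3

We may assume $N\le2d$, so Lemma 8 applies. By property 1, the family $\Gamma_t$ satisfies the hypotheses of Lemma 9 whenever $t\notin K(\emptyset)$. Sum Lemma 10 over $j$, average over $\sigma$, and use property 4:
$$N\ge\sum_jH(\pi_j)\ge4m\,\mathbb E\big(k-|K(\emptyset)|\big)-5B^2\Delta\ge2d-(5B^2+2)\Delta.$$
Our choice of $\kappa$ gives $(5B^2+2)\Delta\le\gamma d$. ∎

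### 5.5 Proof of Theorem 4

**Correctness.** At a coordinate where two codewords differ, their losses sum to at least $1$. So distinct codewords satisfy $\mathrm{loss}(f)+\mathrm{loss}(f')\ge\delta$.

Let $f^*$ be the true codeword. The guess returned by soft decoding has loss at most $\mathrm{loss}(f^*)/\delta$ against $f^*$, as the following three cases show.

- If the decoder finds $f^*$, the loss is exactly $\mathrm{loss}(f^*)/\delta$.
- If it finds $f\ne f^*$, the loss is $1-\mathrm{loss}(f)/\delta\le\mathrm{loss}(f^*)/\delta$.
- If it finds nothing, the loss is $1/2\le\mathrm{loss}(f^*)/\delta$.

Applying the same function to a guess and to the true value cannot increase the loss.

Suppose that an $\eta$-fraction of Alice's bits are corrupted. Each Reed–Solomon stage has $\delta\ge1-1/(10n)$, and the recursive calls within a stage have equal length. By induction, Bob's final guess has loss at most
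$$2\eta\,\big(1-1/(10n)\big)^{-n}\le20\eta/9.$$
If at most a $1/10$ fraction of all bits are corrupted, then $\eta\le1/5$. The loss is then below $1/2$, so the guess is correct. The same argument applies to Alice's guess.

**Memory.** Since $d\le s$, both $n$ and $|\mathbb F|$ are $\mathrm{polylog}(s)$. Each level of the recursion stores a curve and $|\mathbb F|$ guesses. A confidence at level $i$ is a rational number with denominator $|\mathbb F|(|\mathbb F|-4\mu r^2)^i$, so it has $\mathrm{polylog}(s)$ bits.

Generalized minimum distance decoding [For66] finds a Reed–Solomon codeword of loss less than $\delta/2$, when one exists, in time polynomial in the length of its input. The Hadamard code is short enough for exhaustive search. The values $\tilde G_A(z)$ and $\tilde G_B(z)$ are computed by one scan over the states. All of this fits in $\mathrm{polylog}(s)$ space.

**Length and time.** The length is $2|\mathbb F|^{n+1}$. We have $\log|\mathbb F|=O(\log\log s)$ and $n=O(\log d\cdot\log s/\log\log s)$, so the length is $s^{O(\log d)}$. Each round takes time $\mathrm{poly}(s)$. ∎

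## 6 Proof of Main Technical Lemma

We now prove Lemma 8. Let $M\le\kappa d$ bound the memory of both parties, and put
$$L=4kd,\qquad\lambda=\log(2L+1),\qquad u=2BM+2m+1,\qquad\Delta_0=u+2k\lambda.$$
We have $u\le(2B+3)\kappa d$. Also $\lambda\le3\log d$, so $2k\lambda\le3d\log d/m\le3\kappa d$. Hence $2^B\Delta_0\le\Delta$.

For a fixed $x$, the outcome takes at least $2^m$ values, and Alice must learn it. So $N\ge m\ge B$. Cut the rounds into $B$ consecutive blocks, each of length at most $\lceil N/B\rceil\le\varepsilon N$.

**Rectangles.** The **record** of an input consists of its outcome $z$ and both parties' configurations at the end of each block in the noiseless run. There are at most $2^{u-1}$ records.

Fix a record. For *every* input $(x,y)$, let $\pi_j(x,y)$ be the transcript of block $j$ when that block is run noiselessly from the recorded starting configurations. The speaking order is fixed, so each set $\{\pi_J=\xi\}$ is a rectangle.

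Say that $x$ **accepts** a transcript $\xi_j$ of block $j$ if the following holds. When Alice starts the block in her recorded configuration with table $x$ and hears Bob's bits of $\xi_j$, she sends her bits of $\xi_j$ and ends in her recorded configuration. Define acceptance by $y$ in the same way.

For $J\subseteq[B]$ and $\xi=(\xi_j)_{j\in J}$, let $X_{J,\xi}$ be the set of tables $x$ such that:

- $x$ accepts $\xi_j$ for every $j\in J$;
- $x$ accepts some transcript of every block outside $J$; and
- Alice, holding $x$, outputs $z$ from her last recorded configuration.

Define $Y_{J,\xi}$ likewise. On $X_{J,\xi}\times Y_{J,\xi}$ we have $\pi_J=\xi$, so these rectangles are disjoint for different $\xi$. An input with the given record lies in the one with $\xi=\pi_J(x,y)$.

**Regular sets.** A nonempty set of tables is **regular with fixed set $F$** if its members agree on the cells of $F$, and a uniformly random member $x$ satisfies
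$$\Pr[x|_S=\alpha]\le\big(2^{1/k-m}\big)^{|S|}$$
for every set $S$ of cells disjoint from $F$ and every $\alpha\in\Sigma^S$.

**Lemma 11 (cf. [GPW17]).** *Every set of tables can be partitioned into regular sets, each with at most $L$ fixed cells, and a remainder of density at most $2^{-4d}$ among all tables.*

*Proof.* Suppose that the unassigned set $X$ has density greater than $2^{-4d}$. Choose an inclusion-maximal $F$ for which some $\alpha$ satisfies
$$\Pr_{x\in X}[x|_F=\alpha]\ge(2^{1/k-m})^{|F|}.$$
The empty set qualifies, so such an $F$ exists. The probability on the left is at most $2^{4d-m|F|}$, so $|F|\le4kd$. By maximality, $\{x\in X:x|_F=\alpha\}$ is regular. Remove it and repeat. ∎

Apply Lemma 11 to every $X_{J,\xi}$ and $Y_{J,\xi}$, for every record. There are at most $2^{u+B+N}\le2^{3d}$ such sets. So for at least half of all inputs, neither table lies in any remainder. Among these inputs, those with the most popular record form a set $E$ of density at least $2^{-u}$.

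**The random variables.** Fix that record, and let $(x,y)$ be uniform on $E$. Let $Z=(v_t)_{t\in\mathcal T}$. Since $v_k=z$ on $E$, the variable $Z$ determines the whole path. Each $\pi_j$ has the length of its block, so $\sum_jH(\pi_j)\le N$.

For each $J$, let $R_J$ be the product of the regular part of $X_{J,\pi_J}$ containing $x$ and the regular part of $Y_{J,\pi_J}$ containing $y$. Call their fixed sets $F^A_J$ and $F^B_J$. For a given $J$, the possible values of $R_J$ are disjoint rectangles, and $R_J$ determines $\pi_J$. Define
$$K_0(J)=\{t\in\mathcal T:(t,v_t)\in F^A_J\cap F^B_J\},\qquad K(J)=\bigcup_{J'\subseteq J}K_0(J').$$
The map $K$ is monotone, and $H(K)\le2^Bk\le2^{B-1}\Delta_0$.

We compare the uniform distribution on $R_J$ with the **ideal distribution**, in which the fixed entries of each table keep their values and all other entries are independent and uniform. A path prescribes $k$ entries of each table. By regularity:

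$(*)$ *Each path is at most $4$ times as likely under the uniform distribution on $R_J$ as under the ideal distribution.*

**Claim 12.** *If $|J|\ge B-1$, then $K_0(J)=\mathcal T$.*

*Proof.* We first show that every input in $R_J$ has outcome $z$. Let the adversary leave the blocks in $J$ alone. In the remaining block, if there is one, it feeds each party a transcript that this party accepts. It makes at most $\varepsilon N$ corruptions. The parties pass through the recorded configurations, and Alice outputs $z$. Since $\Pi'$ is correct, the outcome is $z$.

Now suppose that $t$ is the first index with $(t,v_t)\notin F^A_J\cap F^B_J$. Under the ideal distribution, the path always begins with $v_0,\dots,v_t$. After a cell outside $F^A_J\cap F^B_J$, the next pointer takes any given value with conditional probability at most $2^{-m}$.

To end at $z$, the path must at some point move from such a cell to an element of $(F^A_J\cap F^B_J)\cup\{(k,z)\}$. This set has at most $L+1$ elements. By a union bound and $(*)$, a uniform input in $R_J$ has outcome $z$ with probability at most $4(L+1)2^{-m}<1$. This is a contradiction. ∎

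**Claim 13.** *For every $J$, we have $H(K_0(J),Z_{K_0(J)}\mid\pi_J)\le\Delta_0$.*

*Proof.* Let $W=(K_0(J),Z_{K_0(J)})$. The pair $(x,\pi_J)$ determines $F_J^A$, which leaves at most $(L+1)^k$ possibilities for $W$. So $H(W\mid x,\pi_J)\le k\lambda$. The same holds with $y$ in place of $x$.

The uniform distribution on all inputs remains a product distribution after conditioning on $\pi_J$. So (F2) and (F4) give $I(x;y\mid\pi_J)\le u$. Now apply (F3), conditioned on $\pi_J$. ∎

**Claim 14.** *For every $J$, we have $H(Z\mid\pi_J)\ge2m\,\mathbb E|\mathcal T\setminus K_0(J)|-2\Delta_0$.*

*Proof.* For $i=1,2$, let $n_i$ count the $t\in\mathcal T$ for which $(t,v_t)$ lies outside exactly $i$ of the sets $F_J^A,F_J^B$. Then $|\mathcal T\setminus K_0(J)|=n_1+n_2$.

By $(*)$, the actual path has probability at most $4\cdot2^{-m(n_1+2n_2)}$ under the uniform distribution on $R_J$. Apply (F4), with $g$ the path and $f$ naming the rectangle that contains the input, if there is one. This gives
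$$H(Z\mid R_J)\ge m\,\mathbb E(n_1+2n_2)-u-2.\tag{4}$$

Given $R_J$, we can also describe $Z$ as follows. For each $t$, either name $(t,v_t)$ as an element of $F_J^A\cup F_J^B$ or say that it is not one. Then write out the remaining $n_2$ pointers. Thus
$$H(Z\mid R_J)\le k\lambda+2m\,\mathbb En_2.$$
Comparing this with (4) gives $m\,\mathbb En_1\le k\lambda+u+2$. Using (4) again,
$$H(Z\mid\pi_J)\ge H(Z\mid R_J)\ge2m\,\mathbb E(n_1+n_2)-(k\lambda+2u+4).$$
The last term is at most $2\Delta_0$. ∎

We can now check the four properties in Lemma 8.

1. This is Claim 12.
2. Sum Claim 13 over all $J'\subseteq J$. The total is at most $2^B\Delta_0\le\Delta$.
3. Use Claim 14 and $K_0(J)\subseteq K(J)$. Conditioning on $K$ loses at most $H(K)$, so the total error is at most $(2+2^{B-1})\Delta_0\le\Delta$.
4. On a uniform input, the path is uniform over $2^d$ values. So (F4) gives $H(Z)\ge d-u$ on $E$. Claim 13 with $J=\emptyset$ gives $H(Z)\le\Delta_0+2m\,\mathbb E(k-|K(\emptyset)|)$. Hence $2m\,\mathbb E|K(\emptyset)|\le u+\Delta_0\le\Delta$.

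This proves Lemma 8. ∎

## References

[BC82] A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.*, 1982.

[BDDGV94] C. Blundo, A. De Santis, G. Di Crescenzo, A. Giorgio Gaggia and U. Vaccaro. Multi-secret sharing schemes. *CRYPTO*, 1994.

[CLPS20] T.-H. H. Chan, Z. Liang, A. Polychroniadou and E. Shi. Small memory robust simulation of client-server interactive protocols over oblivious noisy channels. *SODA*, 2020.

[CS20] G. Cohen and S. Samocha. Palette-alternating tree codes. *CCC*, 2020.

[Csi97] L. Csirmaz. The size of a share must be large. *J. Cryptology*, 1997.

[DNW05] C. Dwork, M. Naor and H. Wee. Pebbling and proofs of work. *CRYPTO*, 2005.

[DO26] S. Dittmer and R. Ostrovsky. Explicit O(1) tree code. arXiv:2611.35200, 2026.

[EHKKRS23] K. Efremenko, B. Haeupler, Y. T. Kalai, G. Kol, N. Resch and R. R. Saxena. Interactive coding with small memory. *SODA*, 2023.

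[FHRW24] D. Fathollahi, B. Haeupler, N. Resch and M. Wootters. Interactive coding with small memory and improved rate. arXiv:2408.06541, 2024.

[For66] G. D. Forney. Generalized minimum distance decoding. *IEEE Trans. Inf. Theory*, 1966.

[GGS24] M. Gupta, V. Guruswami and M. Singhal. Tight bounds for stream decodable error-correcting codes. arXiv:2407.06446, 2024.

[GHS14] M. Ghaffari, B. Haeupler and M. Sudan. Optimal error rates for interactive coding I: Adaptivity and other settings. *STOC*, 2014.

[GKR08] S. Goldwasser, Y. T. Kalai and G. Rothblum. Delegating computation: Interactive proofs for muggles. *STOC*, 2008.

[GPW17] M. Göös, T. Pitassi and T. Watson. Query-to-communication lifting for BPP. *FOCS*, 2017.

[GZ23] M. Gupta and R. Y. Zhang. Error correction for message streams. arXiv:2307.07087, 2023.

[H14] B. Haeupler. Interactive channel capacity revisited. *FOCS*, 2014.

[MYZ24] X. Mao, G. Yang and J. Zhang. Gadgetless lifting beats round elimination: Improved lower bounds for pointer chasing. arXiv:2411.10996, 2024.

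[Sch96] L. J. Schulman. Coding for interactive communication. *IEEE Trans. Inf. Theory*, 1996.

[Sha92] A. Shamir. IP = PSPACE. *J. ACM*, 1992.

[TV07] L. Trevisan and S. Vadhan. Pseudorandomness and average-case complexity via uniform reductions. *Computational Complexity*, 2007.

[Wan26] H. Wang. Explicit asymptotically good linear tree codes with efficient decoding. arXiv:2612.00857, 2026.
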